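# The optimal constant in the Γ-liminf inequality for the Brezis–Seeger–Van Schaftingen–Yung functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\gamma<-p$, Picenni proved a Γ-liminf inequality for these functionals with constant $2^\gamma\log2$. We determine the true order of the optimal constant as $\gamma\to\pm\infty$, in every dimension $N$. It is $1/|\gamma|$, except when $N=p=1$, where it is $1/(|\gamma|\log|\gamma|)$. For $N=1$, $p>1$ and $\gamma$ in an interval below $-p$, we compute the Γ-limit exactly. We also disprove three proposed formulas for the Γ-limit.

## 1. Introduction

For $p\ge1$, $\lambda>0$ and an open set $\Omega\subseteq\mathbb R^N$, consider the functionals of [3],
$$
\mathcal F_\lambda(u,\Omega)=\lambda^p\iint_{\{(x,y)\in\Omega^2:\ |u(y)-u(x)|>\lambda|y-x|^{1+\gamma/p}\}}|y-x|^{\gamma-N}\,dx\,dy .
$$
Throughout, either $\gamma\le-1$ and $\lambda\to0$, or $\gamma>0$ and $\lambda\to\infty$. Let $F_p(u,\Omega)$ be $\int_\Omega|\nabla u|^p$ if $p>1$ and $|Du|(\Omega)$ if $p=1$, with value $+\infty$ when undefined. Put $C_{N,p}=\int_{\mathbb S^{N-1}}|\omega_N|^p\,d\omega$.

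Let $\kappa_N=\kappa_N(\gamma,p)$ be the largest constant such that, for every open $\Omega$,
$$
u_\lambda\to u\ \text{in }L^1_{\rm loc}(\Omega)\quad\Longrightarrow\quad
\liminf\mathcal F_\lambda(u_\lambda,\Omega)\ge\kappa_N\,C_{N,p}\,F_p(u,\Omega).
$$

### Known results

Picenni [9, Theorem 1.1] and Gobbino–Picenni [6] proved, respectively,
$$
\kappa_N\ge2^\gamma\log2\quad(\gamma<-p),\qquad\kappa_N\ge\frac{\log2}{2^{1+\gamma}-1}\quad(\gamma>0).\tag{1}
$$
Dai, Yang, Yuan and Zhao [5] gave a unified proof that $\kappa_N>0$ in our whole range. Their estimates also lose a factor $2^{|\gamma|}$.

Lin, Yang, Yang, Yuan and Zhang [7] proved that $\mathcal F_\lambda$ Γ-converges to $C^{\rm cell}F_p$ in $L^p(\Omega)$ on bounded Lipschitz domains. They proved the same in $L^1_{\rm loc}(\mathbb R^N)$ unless $(N,p,\gamma)=(1,1,-1)$. Here, with $Q$ the unit cube,
$$
C^{\rm cell}=\inf\big\{\liminf\mathcal F_{\lambda_j}(u_j,Q):\ u_j\to x_N\text{ in }L^p(Q)\big\}.
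$$
Truncating $u_\lambda$ and exhausting $\Omega$ by Lipschitz sets, their theorem gives $C^{\rm cell}=C_{N,p}\kappa_N$.

Affine functions give $\kappa_N\le1/|\gamma|$. For $p=1$ and $\gamma>0$, jumps give $\kappa_N\le1/(1+\gamma)$ [8]. To my knowledge, the only known exact value is $\kappa_N(-p,p)=k(p)$, due to Antonucci, Gobbino, Migliorini and Picenni [1], where
$$
k(q):=\frac1q\int_1^2h^{-q}\,dh .
$$

### New results

**Theorem 1 (sharp order).** For all $N\ge1$ and $|\gamma|\ge2p$,
$$
\kappa_N(\gamma,p)\asymp\frac1{|\gamma|}\quad\text{if }(N,p)\ne(1,1),\qquad
\kappa_1(\gamma,1)\asymp\frac1{|\gamma|\log|\gamma|}.
$$
The implied constants depend only on $p$.

**Theorem 2 (explicit and exact constants).** Let $\gamma=-q<-p$.

(a) For every $N$,
$$
\kappa_N\ge\frac1{p(2^{q/p}-1)}\int_1^2h^{q/p-q-1}\,dh>2^\gamma\log2 .
$$

(b) If $q\le2p$, then $\kappa_1\le k(q)$.

(c) For every $p>1$ there is $\varepsilon_p>0$ such that, for $p<q\le p+\varepsilon_p$ and every $N$,
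$$
\kappa_N\ge\kappa_1=k(q)=\frac{1-2^{1+\gamma}}{\gamma(\gamma+1)} .
$$

**Theorem 3 (gaps).**

(a) $\kappa_1(\gamma,p)<1/|\gamma|$ for all $\gamma$ and $p$.

(b) $\kappa_N(\gamma,p)<1/\gamma$ for every $N$, if $p>1$ and $0<\gamma<2p/(p-1)$.

(c) $\kappa_1(\gamma,1)\le\dfrac{1.28}{(1+\gamma)(1+\log\gamma)}$ for $\gamma\ge1$. In particular $\kappa_1(\gamma,1)<1/(1+\gamma)$ for $\gamma\ge4/3$.

Thus Open Problems 3, 4 and 5 of [9] have negative answers, already for $N=1$.

The number $\varepsilon_p$ is not computed here. I do not know whether $\kappa_1=k(q)$ for all $p\ge1$ and $p<q\le2p$. For $N\ge2$, Theorem 2(c) gives only a lower bound.

**Conventions.** We write $a=\gamma/p$ and $\Delta_zu=u(\cdot+z)-u$. The mean of a periodic function is $\langle\cdot\rangle$. Unless stated otherwise, constants $c,C>0$ depend only on $p$.

## 2. A periodic formulation

A *profile* is a Borel function $u$ on $\mathbb R^N$ such that $u-x_N$ is bounded and $L\mathbb Z^N$-periodic for some $L>0$. Its energy is
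$$
\mathcal E_N(u)=\int_{\mathbb R^N}\big\langle\mathbf 1\{|\Delta_zu|>|z|^{1+a}\}\big\rangle\,|z|^{\gamma-N}\,dz .
$$

**Lemma 4.** $C_{N,p}\kappa_N=\inf\mathcal E_N$, and $\kappa_N\ge\kappa_1$.

*Proof.* Put $\varepsilon=\lambda^{-1/a}$, which tends to $0$. For a profile $u$, the functions $\varepsilon u(\cdot/\varepsilon)$ converge uniformly to $x_N$. Their energy on $Q$ is at most $(1+2L\varepsilon)^N\mathcal E_N(u)$. Hence $C^{\rm cell}\le\inf\mathcal E_N$.

Conversely, let $u_j\to x_N$ in $L^p(Q)$. Truncate $u_j-x_N$ between $\pm\operatorname{dist}(x,\partial Q)$, extend it periodically, and add $x_N$. Call the result $v_j$. The measure $\zeta_j$ of $\{v_j\ne u_j\}\cap Q$ tends to $0$. For $x\in Q$,
$$
|\Delta_zv_j(x)|\le\begin{cases}\max\{|\Delta_zu_j(x)|,2|z|\}&\text{if }x+z\in Q,\\ 2|z|&\text{otherwise.}\end{cases}
$$
So the profile $\varepsilon_j^{-1}v_j(\varepsilon_j\cdot)$ has energy at most
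$$
\mathcal F_{\lambda_j}(u_j,Q)+\int_{\{|z|^a<2\}}\min\{1,\,2\zeta_j+N\varepsilon_j|z|\}\,|z|^{\gamma-N}dz .
$$
The last integral tends to $0$ by dominated convergence. This proves the first claim.

For the second, $\mathcal F_\lambda(u,Q)$ is half the integral of the one-dimensional energies over all $\omega\in\mathbb S^{N-1}$ and all lines parallel to $\omega$ (see [9]). Along a subsequence, almost every slice of $u_j$ converges in $L^p$ to an affine function of slope $\omega_N$. By scaling, the lower limit of its energy is at least $2\kappa_1|\omega_N|^p$ times the length of the slice. Apply Fatou's lemma. ∎

Now let $N=1$. Following [6], call a pair $x<y$ *visible* if $|u(y)-u(x)|>h^{1+a}$. Here and below, $h=y-x$. Let $m(h)$ be the proportion of $x$ for which $(x,x+h)$ is visible, and put
$$
\mathcal E(u)=\int_0^\infty m(h)h^{\gamma-1}dh .
$$
Lemma 4 says that $\kappa_1=\inf\mathcal E$. The rescaling $r^{1+a}u(\cdot/r)$ multiplies the mean slope by $r^a$ and the energy by $r^\gamma$. Therefore
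$$
\kappa_1\le s^{-p}\mathcal E(u)\quad\text{whenever }u-sx\text{ is bounded and periodic, }s>0.\tag{2}
$$

## 3. Explicit bounds

### Proof of Theorem 2(a)

Let $u$ be a one-dimensional profile. Put $\alpha=q/p>1$ and $d(h)=\langle(|\Delta_hu|-h^{1-\alpha})_+\rangle$. Splitting a pair at its midpoint gives
$$
d(h)\le2d(h/2)+(2^\alpha-1)h^{1-\alpha}m(h).\tag{3}
$$
This recursion for truncated differences is also the basis of [5], which credits work of R. L. Frank.

The function $d$ vanishes near $0$. Multiply (3) by $h^{\alpha-q-2}$ and integrate over $(0,R)$:
$$
(2^\alpha-1)\mathcal E(u)\ge(1-2^{\alpha-q})\int_0^{R/2}d(h)h^{\alpha-q-2}dh+\int_{R/2}^Rd(h)h^{\alpha-q-2}dh .
$$
Jensen's inequality gives $d(h)\ge(h-h^{1-\alpha})_+$. Insert this and let $R\to\infty$. The resulting lower bound is $p^{-1}\int_1^2h^{\alpha-q-1}dh$, also when $p=1$. With Lemma 4, this proves the first inequality.

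For the second, put $t=q-\alpha$ and $f=\alpha/(1-2^{-\alpha})$. Since $\int_1^2h^{-t-1}dh\ge2^{-t/2}\log2$, it suffices to show $f2^{t/2}>\alpha+t$. For $\alpha\ge3$, use $f>\alpha$ and $\frac32\log2>1$. For $\alpha\le3$, use $f\ge\max\{2,\alpha+\frac37\}$ and $2(2^{t/2}-1)\ge t-\frac15$. ∎

### Three sawtooth functions

In each example, $j$ is the number of integers in $(x,y]$. The increment across one jump is chosen to be a tangent line of the convex threshold $h^{1+a}$.

*Proof of Theorem 2(b).* Let $\beta=q/p-1\in(0,1]$ and $u=(1+\beta)\lfloor x\rfloor-\beta x$. If $j=0$, then $h<1$ and $|\Delta_hu|=\beta h\le h^{-\beta}$. If $j=1$, then $h<2$ and $0\le\Delta_hu=1-\beta(h-1)\le h^{-\beta}$. So visible pairs have $j\ge2$. Hence $m(h)\le\min\{1,(h-1)_+\}$ and $\mathcal E(u)\le k(q)$. ∎

*Proof of Theorem 3(c).* Let $b=1+\gamma$, $S=b\gamma^{1/b}/\gamma$ and $u=Sx-\lfloor x\rfloor$. The mean slope is $S-1\ge(1+\log\gamma)/\gamma$.

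The line $Sh-1$ is tangent to $h^b$, so $\Delta_hu=Sh-j\le h^b$ for $j\ge1$. Also $\Delta_hu>-1$ always. Hence a visible pair has $h<1$, and either $j=0$, or $j=1$ and $h^b+Sh<1$. In the last case $t=\gamma h^b$ satisfies $t+bt^{1/b}<b-1$. This implies $t+\log t+1<0$, so $t<0.28$. Therefore
$$
\mathcal E(u)\le\int_0^1(1-h)h^{\gamma-1}dh+\int_{\{\gamma h^b<0.28\}}h^\gamma dh=\frac{1.28}{\gamma(1+\gamma)} .
$$
Apply (2). The last assertion follows from $\log(4/3)>0.28$. ∎

*The upper bound for $p=1$ and $\gamma=-q\le-2$.* Let $V=q(q-1)^{1/q-1}$ and $u=V\lfloor x\rfloor-x$. Then $V^q\ge e(q-1)$, so the mean slope satisfies $V-1\ge(1+\log(q-1))/q$.

The line $V-h$ is tangent to $h^{1-q}$. Thus pairs with $j=0$, or with $j=1$ and $h\le V$, are invisible. So $m(h)\le(h-1)_++\mathbf 1_{\{h>V\}}$, and (2) gives
$$
\kappa_1(-q,1)\le\frac{1+1/e}{(q-1)(1+\log(q-1))}.
$$
Together with Theorem 3(c) and $\kappa_N\le1/|\gamma|$, this proves all the upper bounds in Theorem 1.

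### Proof of Theorem 3(a) and (b)

Constants in this proof may depend on $\gamma$. Let $u_{\varepsilon,\theta}=x+\varepsilon\theta^{-1}\sin\theta x$, and write $\Delta_hu_{\varepsilon,\theta}=h(1+\varepsilon\psi(x,h))$. Then
$$
|\psi|\le1,\qquad|\partial_h\psi|\le2/h,\qquad\langle\psi\rangle=0,\qquad\langle\psi^2\rangle=g(\theta h),
$$
where $g(t)=(1-\cos t)/t^2$.

For small $\varepsilon$, uniformly in $\theta$, the equation $1+\varepsilon\psi(x,h)=h^a$ has a unique solution
$$
h(x)=1+\varepsilon\psi(x,1)/a+O(\varepsilon^2).
$$
The pair $(x,x+h)$ is visible exactly when $h^a<h(x)^a$. Thus
$$
|\gamma|\,\mathcal E(u_{\varepsilon,\theta})=\langle h(x)^\gamma\rangle=\big\langle(1+\varepsilon\psi(x,h(x)))^p\big\rangle .
$$
It follows that $\varepsilon^{-2}(|\gamma|\mathcal E(u_{\varepsilon,\theta})-1)$ is uniformly bounded and converges, as $\varepsilon\to0$, to
$$
\Sigma(\theta)=\frac p2\Big(\frac{\theta g'(\theta)}a+(p-1)g(\theta)\Big).
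$$
Since $g$ has a double zero at $2\pi$, the function $\Sigma$ changes sign there. This proves (a).

For (b), polar coordinates and scaling show that the profile $u_{\varepsilon,\theta}(x_N)$ has energy
$$
\int_{\mathbb S^{N-1}}|\omega_N|^p\,\mathcal E\big(u_{\varepsilon,\theta|\omega_N|^{1+1/a}}\big)\,d\omega .
$$
So it suffices to find $\theta$ with $\Sigma_N(\theta):=\int|\omega_N|^p\Sigma(\theta|\omega_N|^{1+1/a})\,d\omega<0$.

By hypothesis $0<a(p-1)<2$. Choose $s$ slightly larger than $a(p-1)$, so that $s<2$ and $p-s(1+1/a)>-1$. Then
$$
\int_0^R\Sigma(\theta)\theta^{s-1}d\theta=\frac p2\Big[\Big(p-1-\frac sa\Big)\int_0^Rg(\theta)\theta^{s-1}d\theta+\frac{R^sg(R)}a\Big]
$$
is bounded in $R$ and has a negative limit as $R\to\infty$. The function $|\omega_N|^{p-s(1+1/a)}$ is integrable on the sphere. By dominated convergence, $\int_0^R\Sigma_N(\theta)\theta^{s-1}d\theta$ also has a negative limit. ∎

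## 4. The lower bounds in Theorem 1

By (1), we may assume that $n=\lfloor|a|\rfloor$ is large in terms of $p$.

### 4.1. One dimension

Let $u$ be a profile of finite energy, and fix $s>0$ with $s^p\ge n\mathcal E(u)$. We shall prove
$$
1\le Cs\sum_{l=0}^Ke^{-(p-1)l},\qquad K=\lceil2\log n\rceil.\tag{4}
$$
This gives $\kappa_1\ge c/|\gamma|$ for $p>1$ and $\kappa_1\ge c/(|\gamma|\log|\gamma|)$ for $p=1$.

The proof compares medians on an adapted mesh. Related uses of level sets and medians appear in [2, 4]. Here the cells are $n$ times shorter than the pairs, which avoids the exponential loss of dyadic arguments.

**Step 1: a slowly varying scale.** Let
$$
f(x)=\int_0^\infty\mathbf 1\{(x,x+h)\text{ visible}\}\,h^{\gamma-1}dh,
$$
so that $n\langle f\rangle\le s^p$. We construct a positive, periodic, $1/n$-Lipschitz function $H$ with
$$
\langle H^\gamma\rangle\le5s^p,\qquad n\int_x^{x+H(x)}f\le CH(x)^{\gamma+1}\quad\text{for all }x.\tag{5}
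$$

Call $(y-3r,y+3r)$ *heavy* if $r^a\ge s$ and $n\int_{y-3r}^{y+3r}f\ge r^{\gamma+1}$. The values of $r$ that occur lie in a compact subset of $(0,\infty)$. Replace the period $L$ by a large multiple and work on $\mathbb R/L\mathbb Z$.

Choose disjoint heavy intervals greedily, each time maximizing $r^a$. This gives finitely many intervals, with parameters $(y_l,r_l)$. Every heavy interval meets a chosen one with $r_l^a\ge r^a$. Define
$$
H(x)^a=\max\Big\{s,\ \max_l\big(r_l-\operatorname{dist}(x,y_l)/a\big)_+^a\Big\}.
$$
For either sign of $a$, the function $H$ is $1/|a|$-Lipschitz, and
$$
\int_{\mathbb R}(r-|x|/a)_+^\gamma\,dx=\frac{2a}{\gamma+1}r^{\gamma+1}\le4r^{\gamma+1}.
$$
Since $\sum r_l^{\gamma+1}\le nL\langle f\rangle$, the first part of (5) follows.

For the second part, let $r=e^{8/a}H(x)$. If $(x-3r,x+3r)$ were heavy, then for some $l$ with $r_l^a\ge r^a$ we would have
$$
H(x)^a\ge\big(r_l-3(r+r_l)/a\big)^a\ge r^a(1-6/a)^a\ge e^{-7}r^a .
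$$
This contradicts the choice of $r$. So the interval is not heavy, and (5) follows.

**Step 2: medians.** Put $x_0=0$, $H_i=H(x_i)$, $x_{i+1}=x_i+H_i/n$ and $J_i=[x_i,x_{i+1})$. Let $U_i$ be a median of $u$ on $J_i$, and let $\sigma=\operatorname{sgn}\gamma$.

For $0\le j\le2n$ we have $H_{i+j}=H_i(1+O(1/n))$. Hence, if $0\le k\le K$, $x\in J_i\cup J_{i+1}$ and $y\in J_{i+n+\sigma k}$, then
$$
h=H_i\Big(1+\frac{\sigma k+O(1)}n\Big),\qquad h^a\asymp H_i^ae^k .
$$
Fix $C_0$ with $h^{1+a}\le C_0H_i^{1+a}e^k$ for all such pairs. Call $k$ *admissible for $i$* if
$$
|U_{i+n+\sigma k}-U_l|\le C_0H_i^{1+a}e^k\qquad\text{for }l=i\text{ and }l=i+1 .
$$
If this fails for some $l$, then at least a quarter of $J_l\times J_{i+n+\sigma k}$ is visible. In that case
$$
\int_{J_i\cup J_{i+1}}f\ge c\,n^{-2}H_i^{\gamma+1}e^{pk}.\tag{6}
$$
By (5), this forces $e^{pk}\le Cn$. Thus $K$ is admissible.

Let $k_i$ be the least admissible $k$, and put $g_i=H_i^ae^{k_i}$. Applying (6) to $k_i-1$ when $k_i>0$, we get
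$$
|J_i|g_i^p\le C\int_{J_i\cup J_{i+1}}(H^\gamma+nf).
$$
Therefore, for large $T$,
$$
\sum_{i<T+2n}|J_i|g_i^p\le Cs^px_T.\tag{7}
$$

**Step 3: summation.** Admissibility of $k_i$ bounds both $|U_{i+n+\sigma k_i}-U_i|$ and $|U_{i+1}-U_i|$ by $Cn|J_i|g_i$. Go from $i$ to $i+n$ by one long step and $k_i$ unit steps. This gives
$$
\frac{U_{i+n}-U_i}n\le C|J_i|\Big(g_i+\sum_{|l|\le k_i}g_{i+n+l}\Big).
$$
Sum over $i<T$. The left side telescopes to $x_T+o(x_T)$ as $T\to\infty$. By (7), $\sum_{i<T}|J_i|g_i\le Csx_T$.

Since $g_i\ge se^{k_i}$, (7) also shows that the cells with $i<T$ and $k_i\ge|l|$ have total length at most $Ce^{-p|l|}x_T$. Hölder's inequality and (7) now give
$$
\sum_{i<T,\ k_i\ge|l|}|J_i|g_{i+n+l}\le Cs\,x_T\,e^{-(p-1)|l|}.
$$
Summing over $|l|\le K$ proves (4).

### 4.2. The case $N\ge2$, $p=1$

By Lemma 4, this is the only remaining case. Let $b=1+\gamma$ and let $u$ be a profile. Here $\mathbb P$ and $\mathbb E$ refer to $x$ uniform in a period cell and $\omega$ uniform on the sphere. Put $\bar m(h)=\mathbb P(|\Delta_{h\omega}u|>h^b)$.

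Since $N\ge2$, every vector of length at most $4h$ is a sum of four vectors of length $h$. Applying a random rotation to these vectors gives
$$
\mathbb P(|\Delta_{r\omega}u|>4h^b)\le4\bar m(h)\qquad(r\le4h).\tag{8}
$$
Let $T_t$ be truncation to $[-t,t]$, and put
$$
V(r)=r^{-1}\,\mathbb E\big[\operatorname{sgn}(\omega_N)\,T_{4r^b}(\Delta_{r\omega}u)\big].
$$
When $r^\gamma$ is large, no truncation occurs and $V(r)=\mathbb E|\omega_N|$. When $r^\gamma\to0$, we have $V(r)\to0$.

To compare $V(2r)$ with $V(r)$, first move the truncation level from $4(2r)^b$ to $8r^b$. The intermediate levels are of the form $4h^b$ with $r/2\le h\le2r$, so (8) applies. Then split the increment in two. The quantity $|T_{2t}(y+z)-T_ty-T_tz|$ is at most $4t$, and it vanishes if $|y|,|z|\le t$. We obtain
$$
|V(2r)-V(r)|\le16|b|\int_{r/2}^{2r}\bar m(h)h^{\gamma-1}dh+16r^\gamma\bar m(r).
$$
Integrate against $dr/r$ and telescope:
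$$
\log2\cdot\mathbb E|\omega_N|\le(16|b|\log4+16)\int_0^\infty\bar m(h)h^{\gamma-1}dh .
$$
By Lemma 4, $\kappa_N\ge1/(32|b|+24)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2(c)

Fix $p>1$. Write $q=p(1+\beta)$ with $0<\beta\le1$, and let $k=k(q)$. The visibility threshold is $h^{-\beta}$. By Theorem 2(b) and Lemma 4, it suffices to exclude, for small $\beta$, a one-dimensional profile $u$ with $\mathcal E(u)<k$.

Suppose that such a profile exists, with period $L$. We distribute its energy over the values of $u$ and find a long range of values on which $u$ is close to a staircase. On that range we prove the sharp inequality, which gives a contradiction.

Fix $\eta\in(0,1/10]$ with $2^{2p+3}\eta^{p-1}\le1$. Define $\delta$ by $1+\delta=(\eta/2)^{-\beta}$. Then $\beta\le\delta$, and $\delta\to0$ as $\beta\to0$. The notation $o(1)$ refers to this limit and is uniform in everything except $p$. The midpoint of a pair $x<y$ is denoted by $z$.

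### Step 1: a measure on the values of $u$

For a set $I$ of values, let $\ell(I)=|\{u\in I\}|$. Define
$$
\rho(t)=2^{q+1}\int_{\eta/2}^\eta\big|\{x:\ u(x)\le t<u(x+h),\ (x,x+h)\text{ visible}\}\big|\,\frac{dh}{h^2},
$$
and define a measure $M$ by
$$
pk\,M(I)=\iint_{\{\text{visible},\ h>\eta,\ u(z)\in I\}}h^{-1-q}\,dx\,dy+(p-1)k\,\ell(I)+\int_I\rho .
$$
This measure is $L$-periodic and satisfies
$$
M(I)\le C\ell(I)+C\int_I\rho.\tag{9}
$$

Integrating (3) against $h^{-2}$ over $(0,\eta)$ gives $\int_{\eta/2}^\eta d(h)h^{-2}dh\le3\int_0^\eta m(h)h^{-2-\beta}dh$. Since $q-1-\beta\ge p-1$, the choice of $\eta$ yields
$$
\frac1L\int_0^L\rho\le2^{q+1}\int_{\eta/2}^\eta\big(d(h)+h^{-\beta}m(h)\big)\frac{dh}{h^2}\le\int_0^\eta m(h)h^{-1-q}dh .
$$
Also $\ell((0,L])=L$. Hence $pkM((0,L])\le L\mathcal E(u)+(p-1)kL$, and so
$$
M((0,L])<L.\tag{10}
$$

### Step 2: an inequality for one interval of values

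For $I=(t,t']$ put $A=\{u\le t\}$, $S=\{u\in I\}$, $B=\{u>t'\}$ and $\ell=|S|$. A pair is *crossing* if $x\in A$ and $y\in B$. It is *extra* if it is visible, not crossing, and satisfies $z\in S$ and $\eta<h<5$. Put
$$
D(h)=|\{x\in A:x+h\in B\}|,\qquad D^*(h)=|\{x\notin A:x+h\notin B\}| .
$$
Then $D(h)-D^*(h)=\int(\mathbf 1_B(x+h)-\mathbf 1_{A^c}(x))\,dx=h-\ell$. Define the *defect*
$$
X(I)=\min\{|\ell-1|,|\ell-1|^2\}+\int_1^5D^*+\operatorname{area}\{\text{extra pairs}\}+\int_I\rho .
$$
Let $Y(I)$ be the area of the set of invisible crossing pairs with $h>\eta/2$.

**Lemma 5.** If $|I|\ge1/2$, then $M(I)\ge1+\beta(1-\ell)+cX(I)-CY(I)$.

*Proof.* If a crossing pair has $z\notin S$, then one of its halves is crossing. So, at distance $h$, the crossing pairs with $z\in S$ have measure at least $D(h)-2D(h/2)$.

Integrate over $h>\eta$ against $w(h)=h^{-2}\max\{h,\frac12\}^{1-q}$. This weight satisfies $4w(2h)\le w(h)\le h^{-1-q}$. We obtain
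$$
\iint_{\{\text{crossing},\,z\in S,\,h>\eta\}}h^{-1-q}\ge(1-2^{1-q})\int_{1/2}^\infty\frac{D(h)}{h^{1+q}}dh-2^{q-1}\int_{\eta/2}^\eta\frac{D(h)}{h^2}dh .
$$
The subtracted term is at most $\frac12\int_I\rho+CY(I)$. Discarding invisible pairs on the left costs at most $CY(I)$.

For $h>1$, substitute $D=h-\ell+D^*$. The first term on the right is then at least
$$
k\big(q-(q-1)\ell\big)+c\int_{1/2}^1D+c\int_1^5D^* .
$$
These two integrals control the first term of $X(I)$, because $D\ge h-\ell$ and $D^*\ge\ell-h$. Now add the extra pairs and the other two terms in the definition of $M$. Since $q-(q-p)\ell=p(1+\beta(1-\ell))$, the lemma follows. ∎

Define $\xi(t)$ by $\int(\mathbf 1_{\{u\le t\}}-\mathbf 1_{(-\infty,\xi(t))})=0$. Thus $\xi(t')-\xi(t)=\ell((t,t'])$.

**Lemma 6.** If $X(I)$ is small enough, then $A$, $S$ and $B$ agree with $(-\infty,\xi(t))$, $(\xi(t),\xi(t)+1)$ and $(\xi(t)+1,\infty)$, respectively, up to measure $C\sqrt{X(I)}$.

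*Proof.* Let $\epsilon>X(I)$ be small. The pairs in $A^c\times B^c$ with $1<h<5$ have area at most $\epsilon$. Let $\xi$ be the least number with $|A^c\cap(\xi-1,\xi)|=\sqrt\epsilon$. Then $|B^c\cap(\xi+1,\xi+4)|\le\sqrt\epsilon$.

If half of an interval $(r-1,r)$ lies in $B$, then $|B^c\cap(r+1,r+4)|\le2\epsilon$. By induction, at least half of $(\xi+i,\xi+i+1)$ lies in $B$ for every integer $i\ge1$. So each $y>\xi+4$ satisfies $|A^c\cap(y-3,y-1)|\ge\frac12$. This gives $|B^c\cap(\xi+4,\infty)|\le2\epsilon$.

By minimality of $\xi$, each $x<\xi-2$ satisfies $|B^c\cap(x+1,x+2)|\ge\frac12$. Hence $|A^c\cap(-\infty,\xi)|\le2\epsilon+2\sqrt\epsilon$.

Thus $S$ lies in $(\xi,\xi+1)$ up to measure $C\sqrt\epsilon$. It also fills this interval up to measure $C\sqrt\epsilon$, because $|\ell-1|\le\sqrt\epsilon$. It follows that $|\xi-\xi(t)|\le C\sqrt\epsilon$. Let $\epsilon\downarrow X(I)$. ∎

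### Step 3: small defect forces a staircase

Let $I_t=(t,t+1+\delta]$. By the definition of $\delta$, we have $Y(I_t)=0$. Since $|\ell-1|\le1+X$, Lemma 5 gives, for small $\beta$,
$$
Z(t):=M(I_t)-1+\beta\ge cX(I_t)\ge0 .
$$

**Lemma 7.** Let $\tau\ge\delta$ be small. Suppose that $\int_JZ\le\tau^8$ for every unit subinterval $J$ of an interval $W$. Then there are values $\dots<t_j<\mu_j<t_{j+1}<\cdots$, running through $W$ up to distance $4$ from its ends, with the following properties, where $\xi_j=\xi(t_j)$.

1. Consecutive terms of this sequence differ by $\frac12+O(\tau)$.
2. Up to sets of measure $O(\tau)$, we have $\{u\le t_j\}=(-\infty,\xi_j)$, and $u=\mu_j+O(\tau)$ on $(\xi_j,\xi_j+1)$.
3. Both $\ell$ and $M$ give mass $1+O(\tau)$ to each window $[\mu_j-C\tau,\mu_j+C\tau]$, and mass $O(\tau)$ to each gap between consecutive windows.

*Proof.* Call $t$ and $I_t$ *good* if $Z(t)\le\tau^4$. Good values are $2\tau^4$-dense in $W$.

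Let $t<s$ be good, with $\theta=\xi(s)-\xi(t)\le1$. Put $\theta_0=\frac12\min\{\theta,1-\theta\}$ and consider the square
$$
x\in(\xi(t),\xi(t)+\theta_0),\qquad y\in(\xi(s)+1,\xi(s)+1+\theta_0).
$$
Its midpoints lie in $(\xi(t),\xi(t)+1)$. By Lemma 6, outside a set of area $O(\tau^2)$, these pairs cross $I_s$ and have $u(x),u(z)\in I_t$. They are therefore visible and extra for $I_t$. Hence $\theta_0=O(\tau)$.

Consequently, at every good $s\in I_t$, the nondecreasing function $\xi(s)-\xi(t)$ is either $O(\tau)$ or $1+O(\tau)$. Its total increase on $I_t$ is $\ell(I_t)=1+O(\tau)$. So all but $O(\tau)$ of the $\ell$-mass of a good interval lies in one window of radius $C\tau$, centred in the closure of that interval.

Given a window with centre $\mu_j$, choose a good value in $(\mu_j+3C\tau,\mu_j+4C\tau)$. Let $\mu_{j+1}$ be the centre of the window of the corresponding good interval. No good interval contains both windows, so $\mu_{j+1}-\mu_j=1+O(\tau)$.

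Choose good values $t_j=\mu_j-\frac12+O(\tau)$. Property 1 holds, and property 2 follows from Lemma 6. Each gap is covered by two good intervals, each containing a whole window. So the gap has $\ell$-mass $O(\tau)$, and by (9) it has $M$-mass $O(\tau)$. Finally $M(I_{t_j})=1+O(\tau)$, which gives property 3. ∎

### Step 4: choice of a long range

Let $G(s)=\int_0^s(M(I_t)-1-\delta)\,dt$. By (10), $G(s)\to-\infty$ as $s\to\infty$. Also $G'\ge Z-2\delta$. Choose $W=[s_0,s_1]\subset[0,\infty)$ with
$$
G(s_0)=0,\qquad G(s_1)=-\delta^{1/20},\qquad-\delta^{1/20}\le G\le0\ \text{ on }W .
$$
Then $|W|\ge\frac12\delta^{-19/20}$, and $\int_JZ\le\delta^{1/20}+2\delta|J|$ for every interval $J\subset W$. Thus Lemma 7 applies on $W$ with $\tau=o(1)$.

By the pigeonhole principle, the initial and final portions of $W$ of length $\delta^{-1/2}$ contain intervals $W_-$ and $W_+$ of length $30$ with $\int_{W_\pm}Z\le C\sqrt\delta$. There Lemma 7 applies with the smaller parameter $\tau'=C\delta^{1/16}$.

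By property 3, the values obtained on $W_\pm$ are within $o(1)$ of those obtained on $W$. We substitute the more accurate ones. We number the sequence so that $t_1$ and $t_n$ are near the centres of $W_-$ and $W_+$. Properties 1–3 then hold with error $o(1)$ throughout, and with error $O(\tau')$ for indices within $4$ of $1$ or $n$.

Since $G'\ge-2\delta$, we have $G(t_n)-G(t_1)\le-\delta^{1/20}+4\sqrt\delta$. Put $\Psi(s)=M((0,s])-s$. Up to an additive constant, $G(t)=\int_{I_t}\Psi$. For $j=1$ and $j=n$, properties 1 and 3 show that the mean of $\Psi$ on $I_{t_j}$ is $\Psi(t_j)+O(\tau')$. Hence, for small $\beta$,
$$
M((t_1,t_n])-(\mu_n-\mu_1)\le-\tfrac12\delta^{1/20}.\tag{11}
$$

### Step 5: the sharp inequality on this range

Let $I^j=(t_j,t_{j+1}]$, and let $S_j,X_j,Y_j$ be the associated quantities. Put
$$
X_j^*=\sum_{|i-j|\le2}X_i,\qquad O_j=\{|u-t_j|<\tfrac14\}.
$$
By property 3, $|O_j|=o(1)$. A pair counted by $Y_j$ has increment at most $1+\delta$, while $|I^j|=1+o(1)$. So it lies in $O_j\times O_{j+1}$, and $Y_j\le|O_j||O_{j+1}|$.

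Lemma 5 and property 3 now give $X_j=o(1)$ for all $j$, and $X_j=O(\tau')$ near the two ends. In particular, with sums over $1\le j<n$,
$$
\sum X_j^*\le5\sum X_j+O(\tau').\tag{12}
$$

*We claim that $|O_j|\le CX_j^*$.* Let $x\in O_j\cap S_j$. In the three cases below, the assertions about $y$ hold outside a set of measure $o(1)$.

- If $x<\xi_j-\frac14$, then $u(y)\le t_{j+1}$ for $y\in(x+1,x+\frac54)$. These pairs are counted by $\int_1^5D^*$ in $X_j$.
- If $x>\xi_j+\frac54$, then $u(y)>t_j$ for $y\in(x-\frac54,x-1)$. The pairs $(y,x)$ are counted by the same term.
- Otherwise take $y\in(\xi_j+\frac32,\xi_j+2)$. Then $u(y)=\mu_{j+1}+o(1)$, so $u(y)-u(x)\ge\frac54-o(1)$ and the pair is visible. Its midpoint lies in $S_j\cup S_{j+1}$. Since $x\in S_j$ and $y\in S_{j+1}$, the pair is extra for $I^j$ or $I^{j+1}$.

Integrating over $x$ gives $|O_j\cap S_j|\le C(X_j+X_{j+1})$. Symmetrically, $|O_j\cap S_{j-1}|\le C(X_{j-1}+X_{j-2})$. This proves the claim.

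Thus $Y_j\le o(1)X_j^*$. Summing Lemma 5 and using (12),
$$
M((t_1,t_n])\ge(n-1)(1+\beta)-\beta(\xi_n-\xi_1)+c\sum X_j-O(\tau').\tag{13}
$$

It remains to bound $\mu_n-\mu_1$. Put $\epsilon_1=\epsilon_n=\tau'$, and $\epsilon_j=\tau'/n$ for $1<j<n$. Let $J_j$ be the interval with centre $\xi_j+\frac14$ and length
$$
r_j=K_0(X_{j-1}+X_j+\epsilon_j)^{1/2}=o(1),
$$
where $K_0$ is a large constant depending on $p$. Let $V_j$ be a median of $u(x)+\beta x$ on $J_j$.

For $(x,y)\in J_j\times J_{j+1}$, both $x$ and $z$ lie in $(\xi_j,\xi_j+1)$. Also $r_j,r_{j+1}\ge K_0\sqrt{X_j}$. By Lemma 6, the pairs with $x\notin S_j$ or $z\notin S_j$ form a fraction at most $C/K_0$ of this rectangle. The remaining visible pairs are extra for $I^j$, so they form a fraction at most $K_0^{-2}$.

For large $K_0$, less than a quarter of the rectangle is therefore visible. Hence it contains an invisible pair with $u(x)+\beta x\le V_j$ and $u(y)+\beta y\ge V_{j+1}$. This pair has $|h-1|\le\sqrt{X_j}+r_j+r_{j+1}$. Consequently
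$$
V_{j+1}-V_j\le h^{-\beta}+\beta h\le1+\beta+C\beta(h-1)^2\le1+\beta+C\beta(X_j^*+\epsilon_j+\epsilon_{j+1}).
$$
For $j=1$ and $j=n$ we have $r_j\ge\sqrt{\tau'}$, so property 2 gives $V_j=\mu_j+\beta\xi_j+O(\tau')$. Summing over $j$ and using (12),
$$
\mu_n-\mu_1\le(n-1)(1+\beta)-\beta(\xi_n-\xi_1)+C\beta\sum X_j+O(\tau').\tag{14}
$$

For small $\beta$, (13) and (14) give
$$
M((t_1,t_n])-(\mu_n-\mu_1)\ge-C\delta^{1/16}.
$$
This contradicts (11). Hence every profile has $\mathcal E(u)\ge k(q)$, and Theorem 2(c) is proved. ∎

## References

1. C. Antonucci, M. Gobbino, M. Migliorini, N. Picenni, *Optimal constants for a non-local approximation of Sobolev norms and total variation*, Anal. PDE 13 (2020); arXiv:1708.01231.
2. J. Bourgain, H.-M. Nguyen, *A new characterization of Sobolev spaces*, C. R. Acad. Sci. Paris 343 (2006), 75–80.
3. H. Brezis, A. Seeger, J. Van Schaftingen, P.-L. Yung, *Families of functionals representing Sobolev norms*, Anal. PDE 17 (2024).
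4. F. Dai, T. Hytönen, D. Yang, W. Yuan, Y. Zhao, *Sharp nonlocal Poincaré inequalities and liminf lower bounds for Sobolev and BV energies on metric measure spaces*, arXiv:2610.40743.
5. F. Dai, D. Yang, W. Yuan, Y. Zhao, *Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets*, arXiv:2610.04259.
6. M. Gobbino, N. Picenni, *Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms*, arXiv:2311.05560.
7. X. Lin, D. Yang, S. Yang, W. Yuan, Y. Zhang, *Gamma-convergence of weak-type nonlocal functionals*, arXiv:2610.07001.
8. N. Picenni, *New estimates for a class of non-local approximations of the total variation*, J. Funct. Anal. (2024).
9. N. Picenni, *Lower bounds and Poincaré inequality for the Brezis–Seeger–Van Schaftingen–Yung functionals*, arXiv:2610.05929.
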